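\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cost}{\mathrm{cost}}
\title{Constant-Factor Approximation for Lossless Graph Summarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A lossless summary of a graph groups the vertices into supernodes, joins some pairs of supernodes by superedges, and lists the corrections needed to recover the graph. The goal is to minimize the number of superedges plus corrections. Navlakha, Rastogi, and Shrivastava posed this problem in 2008, and many heuristics have been designed for it. To our knowledge, no constant-factor approximation was known, and even NP-hardness was open.

We show that the problem is APX-complete. We give a deterministic combinatorial $15$-approximation, and a randomized $O(1/\delta)$-approximation with $\tilde O(mn^{\delta})$ work and polylogarithmic depth for every $\delta\in(0,1]$. We also prove that the problem is at least as hard to approximate as Vertex Cover. In contrast, when supernodes may be nested, it is NP-hard to approximate within $n^{1/2-\epsilon}$.
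\end{abstract}

\section{Introduction}

We study the lossless graph summarization problem of Navlakha, Rastogi, and Shrivastava~\cite{NRS08}. The input is a simple undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges, and maximum degree $\Delta$. A \emph{summary} consists of a partition of $V$ into \emph{supernodes} and a set of \emph{superedges} $\{A,B\}$ between supernodes, where $A=B$ is allowed. The superedge $\{A,B\}$ \emph{covers} every pair of distinct vertices $u\in A$, $v\in B$. A \emph{correction} is an edge that is not covered or a non-edge that is covered. The \emph{cost} of the summary is the number of superedges plus the number of corrections. We write $\OPT$ for the minimum cost.

A summary determines $G$ exactly, and the neighbors of a vertex can be listed without decompressing the rest of the graph. The model has therefore become a standard one for compressing large networks. Table~\ref{tab} lists some of the algorithms proposed for it. Most are heuristics that repeatedly merge or move vertices with similar neighborhoods.

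The closest result to ours is due to Ke, Khan, and Bonchi~\cite{KKB22}. For a prescribed number $k$ of supernodes, they show that $k$-median clustering approximates the number of \emph{corrections} within a factor of $16$. Their analysis bounds the superedges only by $O(k^2)$. Since an optimal summary may have $k=\Theta(n)$ supernodes and cost $O(n)$, this does not give a constant ratio for the cost.

\begin{table}[h]\centering
\begin{tabular}{|l|l|l|}\hline
Reference & Guarantee & Method\\\hline
\cite{NRS08,SGKR19,KKS20,YHST21,CZZZL24} & heuristic & merging or moving vertices\\\hline
\cite{KKB22} & $16$, corrections only, given $k$ & $k$-median\\\hline
\textbf{Theorem~\ref{thm:main}} & $15$ & primal-dual, pivots\\\hline
\textbf{Theorem~\ref{thm:par}} & $O(1/\delta)$ & primal-dual, pivots, hashing\\\hline
\end{tabular}
\caption{Algorithms for lossless graph summarization.}\label{tab}
\end{table}

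Ke, Khan, and Bonchi also observe that the computational complexity of the problem had not been determined, and they leave it open~\cite[Section~1.1]{KKB22}. We resolve this question and determine the approximability of the problem up to a constant factor.

\begin{theorem}\label{thm:main}
There is a deterministic $O(\Delta n^2)$-time algorithm that computes a summary of cost at most $15\cdot\OPT$.
\end{theorem}

Summaries are mostly computed for very large graphs. At the price of a larger constant, the work can be made close to linear and the algorithm parallel. Below, $\tilde O$ hides factors polylogarithmic in $n$, and parallel bounds refer to the CRCW PRAM.

\begin{theorem}\label{thm:par}
For every $\delta\in(0,1]$, there is a randomized algorithm with $\tilde O(mn^\delta)$ work and polylogarithmic depth that, with high probability, computes a summary of cost $O(\OPT/\delta)$.
\end{theorem}

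In particular, $\delta=1/\log n$ gives an $O(\log n)$-approximation with $\tilde O(m)$ work. Next, we show that there is no approximation scheme unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:vc}
A polynomial-time $\rho$-approximation for lossless graph summarization yields a polynomial-time $(\rho+\epsilon)$-approximation for Vertex Cover, for all constants $\rho\ge1$ and $\epsilon>0$.
\end{theorem}

Thus the problem is APX-complete. It is NP-hard to approximate within $\sqrt2-\epsilon$ by~\cite{KMS23}, and within $2-\epsilon$ under the Unique Games Conjecture by~\cite{KR08}. The recently announced factor-two NP-hardness of Vertex Cover~\cite{OAI26} would make the latter bound unconditional.

Lee, Ko, and Shin~\cite{LKS22} extended the model to \emph{hierarchical summaries}, in which supernodes may be nested and superedges carry signs. The \emph{signed tree models} of Bonnet, Duron, Sylvester, and Zamaraev~\cite{BDSZ24} are closely related. Both are defined in Section~\ref{sec:hier}. Nesting makes the optimization problem much harder.

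\begin{theorem}\label{thm:hier}
For every $\epsilon>0$, it is NP-hard to approximate the minimum cost of a hierarchical summary within $n^{1/2-\epsilon}$. The same holds for the minimum number of transversal pairs in a signed tree model.
\end{theorem}

\paragraph{Further Related Work.}
If corrections are forbidden, the summary with the fewest supernodes can be found in polynomial time~\cite{HSST20}. LeFevre and Terzi~\cite{LT10} introduced a lossy model with $k$ supernodes and a density for each pair of them. Riondato, Garc\'ia-Soriano, and Bonchi~\cite{RGB17} gave constant-factor approximations for it, on which~\cite{KKB22} builds. Superedges are free in that model. Lossless summarization has recently been extended to hypergraphs~\cite{PAB26}, and sparse signed tree models have been used to speed up shortest-path algorithms~\cite{BGKM26}.

\subsection{Technical Challenges}

The problem resembles facility location on the rows of the adjacency matrix. Corrections play the role of connection costs, and superedges play the role of opening costs. The difficulty is that the opening cost of a supernode depends on how its neighbors are grouped.

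For example, let two groups of $s$ similar vertices be completely joined. The join costs $s^2$ superedges if neither group is merged, and at most $s$ if either one is. The algorithm must choose which group pays the corrections for merging, and these choices interact as in Vertex Cover. A $k$-median computation does not see this interaction. There is also no evident polynomial-size set of facilities, since the neighborhood of a supernode need not equal that of any vertex.

\subsection{Our Approach}

\paragraph{Pivots.}
We first reduce the problem to choosing a set $S$ of pivots. Each other vertex joins a pivot, much as in the correlation clustering algorithm of~\cite{ACN08}. Up to constants, the cost is the number of edges \emph{among the pivots} plus the distances from the vertices to their pivots. The proof adapts the bounds on block errors by row and column errors that are used in co-clustering~\cite{PHG08,ADK08}. Here we must also pay for the superedges.

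\paragraph{Growing Radii.}
Each vertex $u$ keeps a radius $r_u$, which is our guess for the number of corrections at $u$ in an optimal summary. We choose pivots with well-separated balls by greedy filtering, as in~\cite{STA97,MP03}. Balls around the input points are also used to handle continuous centers in~\cite{CNS22}.

The main observation is that pivots whose guesses are large enough lie in distinct optimal supernodes, so they span few edges. If the pivots span many edges, then most of these edges have an endpoint whose guess is too small. We raise the radii at both endpoints, as in primal-dual algorithms for Vertex Cover~\cite{BE81}, and choose the pivots again. An averaging argument shows that one of the first $20\Delta$ pivot sets is good.

\paragraph{Parallelization.}
We replace the pivot set by fractional weights that only decrease over time. The step size can then double in every round, so $O(\log n)$ rounds suffice. To round the weights, we choose one set of centers for the rows and another for the columns. A greedy matching combines the two into one pivot set.

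\subsection{Open Problems}

We do not determine the best constant, and a gap remains between $15$ and the hardness of Vertex Cover. We also do not know whether a constant ratio is possible with $\tilde O(m)$ work, or whether hierarchical summaries admit an $\tilde O(\sqrt n)$-approximation.

\section{Preliminaries}

For $Z\subseteq V$, let $e(Z)$ be the number of edges inside $Z$. For $u\ne v$, let $M_{uv}=1$ if $uv\in E$ and $M_{uv}=0$ otherwise. Define
\[
d(u,v)=\bigl|\{w\in V\setminus\{u,v\}: M_{uw}\ne M_{vw}\}\bigr|,\qquad d(u,u)=0 .
\]
Distinct vertices $u,v$ are \emph{twins} if $d(u,v)=0$. Swapping two twins is an automorphism, so twins have the same distance to every vertex.

Given a partition of $V$, a \emph{block} is the set of vertex pairs between two parts or inside one part. A block with $\nu$ pairs, of which $e$ are edges, is best encoded at cost
\begin{equation}\label{eq:block}
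\min\{e,\ 1+\nu-e\}\le(\nu+1)/2 .
\end{equation}
The cost of a partition is the sum of these values. The corresponding summary can be built by sorting the edges by block. A superedge is used only if most of its pairs are edges, so this takes $\tilde O(m)$ work and polylogarithmic depth.

Given a summary, let $\err(u)$ be the number of corrections incident to $u$.

\begin{lemma}\label{lem:basic}
Every summary satisfies the following.
\begin{enumerate}
\item[(a)] If $u$ and $v$ lie in the same supernode, then $d(u,v)\le\err(u)+\err(v)$.
\item[(b)] If $Z$ has at most one vertex in each supernode, then $e(Z)$ is at most the number of superedges plus the number of corrections inside $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $w\notin\{u,v\}$. The pairs $uw$ and $vw$ are both covered or both uncovered. If exactly one of them is an edge, then one of them is a correction. For (b), every edge is covered or is a correction, and a superedge covers at most one pair inside $Z$.
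\end{proof}

\paragraph{Assumptions.}
Isolated vertices can be made singletons at no cost, so we assume there are none. Then $n\le2m$ and $\OPT\ge1$. In Sections~\ref{sec:pivot}--\ref{sec:par} we fix an optimal summary for the analysis. It has $\sigma$ superedges and $C$ corrections, so $\OPT=\sigma+C$ and $\sum_u\err(u)=2C$.

\section{From Pivots to Summaries}\label{sec:pivot}

A \emph{pivot assignment} is a map $c:V\to S\subseteq V$ that fixes every vertex of $S$ and takes the same value on any two twins. Let $\cost(c)$ be the cost of the partition $\{c^{-1}(s):s\in S\}$.

\begin{lemma}\label{lem:pivot}
Every pivot assignment $c:V\to S$ satisfies
\[
\cost(c)\le e(S)+\frac54\sum_{u\in V}d(u,c(u))+2\cdot\OPT .
\]
\end{lemma}
\begin{proof}
For a pair $\{u,v\}$, let $\varphi(u,v)$ count how many of the following two conditions hold:
\[
v\ne c(u)\text{ and }M_{uv}\ne M_{c(u)v};\qquad u\ne c(v)\text{ and }M_{uv}\ne M_{u\,c(v)} .
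\]
The sum of $\varphi$ over all pairs is $\sum_u d(u,c(u))$. We compare the cost of each block with the sum $\Phi$ of $\varphi$ over that block.

Give $\{u,v\}$ the \emph{type} $(M_{c(u)v},M_{u\,c(v)})$. The exception is a pair consisting of a vertex and its own pivot, which gets type $(M_{uv},M_{uv})$. In a block, let $n_0$ and $n_1$ count the pairs of types $(0,0)$ and $(1,1)$. Let $X$ count the remaining pairs, which we call \emph{mixed}. Let $Y$ count the non-mixed pairs whose entry $M_{uv}$ differs from their type. Then $\nu=n_0+n_1+X$ and $\Phi=X+2Y$. Moreover,
\begin{equation}\label{eq:types}
e\le n_1+X+Y,\qquad \nu-e\le n_0+X+Y .
\end{equation}

\emph{Blocks between two parts.} Let the parts be $A$ and $B$, with pivots $a$ and $b$. We show that the block costs at most $M_{ab}+\frac54\Phi$.

We first claim that it costs at most $M_{ab}+\min\{n_0,n_1\}+X+Y$. This follows from~\eqref{eq:types} if $M_{ab}=1$ or $n_1=0$. Otherwise, some $v\in B$ has $M_{av}=1$, while $M_{ab}=0$. The pair $\{a,v\}$ is then mixed and is an edge. Hence $\nu-e\le n_0+X+Y-1$, and the claim follows in this case too.

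We are done if $s:=\min\{n_0,n_1\}\le X/4$, so assume $s>X/4$. For $u\in A$ and $v\in B$, the first coordinate of the type depends only on $v$ and the second only on $u$. Thus $n_0n_1$ equals the product of the numbers of pairs of types $(0,1)$ and $(1,0)$, which is at most $X^2/4$. It follows that $1\le s\le X/2$ and
\[
n_0+n_1\le s+\frac{X^2}{4s}<\frac54X .
\]
So $\nu+1\le\lceil 9X/4\rceil\le5X/2$, where the last step holds for all integers $X\ge2$. By~\eqref{eq:block}, the block costs at most $\frac54X\le\frac54\Phi$.

\emph{Blocks inside a part.} The block costs $0$ if the part spans no edge. We show that it always costs at most $2+\frac54\Phi$.

Let $j\le J$ be the numbers of neighbors and non-neighbors of the pivot within its part, sorted by size. Then $X=jJ$, $\min\{n_0,n_1\}=j(j+1)/2$, and $\nu=(j+J)(j+J+1)/2$. If $J\ge2j+2$, then $\min\{n_0,n_1\}\le X/4$, and~\eqref{eq:types} gives the bound. Otherwise $j\le J\le2j+1$, and
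\[
4\Bigl(\frac{\nu+1}2-\frac54X\Bigr)=j^2-3jJ+J^2+j+J+2 .
\]
The right side is convex in $J$. It equals $-j^2+2j+2\le3$ at $J=j$, and $-j^2+4j+4\le8$ at $J=2j+1$. So~\eqref{eq:block} gives the bound.

\emph{Counting parts.} It remains to show that at most $\OPT$ parts span an edge. Place half a token on each of the two ends of every superedge and every correction of the optimal summary. A half-token on an end of a correction goes to the part containing that vertex. A half-token on an end $A$ of a superedge goes to the part containing the vertices $u\in A$ with $\err(u)=0$, if there are any. These vertices are pairwise twins by Lemma~\ref{lem:basic}(a), so they lie in a single part.

Suppose that a part spans an edge $uv$. If $uv$ is a correction, the part receives both of its half-tokens. Otherwise $uv$ is covered by a superedge. Then $u$ brings the part a half-token, either from a correction at $u$ or from its end of this superedge, and $v$ brings a different one. There are $\OPT$ tokens in total, which proves the bound. Summing over all blocks gives the lemma.
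\end{proof}

\section{A $15$-Approximation Algorithm}

Algorithm~\ref{alg} alternates between choosing pivots and raising their radii. All ties are broken by a fixed order of $V$.

\begin{algorithm}[h]
\caption{Summarization by growing radii.}\label{alg}
\begin{algorithmic}[1]
\State $T\gets20\Delta$; $\eta\gets1/(25\Delta)$; $r_u\gets0$ for all $u\in V$.
\For{$t=1,\dots,T$}
\State $S_t\gets\emptyset$.
\For{$u\in V$ in order of non-decreasing $r_u$}
\State Add $u$ to $S_t$ if $d(u,s)>r_u+r_s$ for all $s\in S_t$.
\EndFor
\State For each $u\in V$, let $c_t(u)$ be the vertex of $S_t$ nearest to $u$.
\State For each $u\in S_t$, increase $r_u$ by $\eta$ times its degree in $G[S_t]$.
\EndFor
\State \Return the cheapest of the summaries defined by $c_1,\dots,c_T$.
\end{algorithmic}
\end{algorithm}

\subsection{Approximation Ratio}

Let $r_u^{(t)}$ be the radius of $u$ at the beginning of iteration $t$. Distinct pivots are at positive distance, and twins have the same distances to all pivots. Hence $c_t$ is a pivot assignment. A vertex $u\notin S_t$ was rejected because of a pivot of no larger radius, so
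\begin{equation}\label{eq:cover}
d(u,c_t(u))\le2r_u^{(t)} .
\end{equation}

Call $u$ \emph{saturated} in iteration $t$ if $r_u^{(t)}\ge\err(u)$. Let $Z_t$ be the set of saturated pivots, and let $q_t$ be the number of optimal corrections inside $Z_t$. Write $\bar e$ and $\bar q$ for the averages of $e(S_t)$ and $q_t$ over the $T$ iterations. Note that $\eta T=4/5$.

\begin{lemma}\label{lem:dual}
$5(\bar e-\bar q)\le13C+5\sigma$.
\end{lemma}
\begin{proof}
Distinct $u,v\in Z_t$ satisfy $d(u,v)>r_u^{(t)}+r_v^{(t)}\ge\err(u)+\err(v)$. By Lemma~\ref{lem:basic}(a), they lie in different optimal supernodes. Lemma~\ref{lem:basic}(b) then gives $e(Z_t)\le\sigma+q_t$.

Every other edge of $G[S_t]$ has an unsaturated endpoint. So in iteration $t$, the radii of the unsaturated vertices increase by at least $\eta\,(e(S_t)-\sigma-q_t)$ in total.

A radius increases by at most $\eta\Delta=1/25$ per iteration. Consider the total increase of $r_u$ over the iterations in which $u$ is unsaturated. It is $0$ if $\err(u)=0$. Otherwise it is at most $\err(u)+\frac1{25}\le\frac{26}{25}\err(u)$. Summing over all vertices and iterations gives
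\[
\frac45(\bar e-\sigma-\bar q)\le\frac{26}{25}\cdot2C .
\]
Multiplying by $25/4$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:primal}
For every $t$, $\cost(c_t)\le e(S_t)-5q_t+4\bar e+2\cdot\OPT$.
\end{lemma}
\begin{proof}
Iteration $s$ adds $2\eta\,e(S_s)$ to the sum of the radii, so this sum never exceeds $2\eta T\bar e=\frac85\bar e$. The radii of the pivots add up to at least $\sum_{u\in Z_t}\err(u)\ge2q_t$. Pivots are assigned to themselves, so~\eqref{eq:cover} gives
\[
\frac54\sum_{u\in V}d(u,c_t(u))\le\frac52\sum_{u\notin S_t}r_u^{(t)}\le4\bar e-5q_t .
\]
Now apply Lemma~\ref{lem:pivot}.
\end{proof}

\subsection{Running Time and Proof of Theorem~\ref{thm:main}}

Averaging Lemma~\ref{lem:primal} over $t$ and applying Lemma~\ref{lem:dual}, we obtain
\[
\min_t\cost(c_t)\le5(\bar e-\bar q)+2\cdot\OPT\le15C+7\sigma\le15\cdot\OPT .
\]
All distances can be computed in $O(n^2+n\Delta^2)$ time by counting common neighbors. The radii are integer multiples of $\eta$, and each iteration takes $O(n^2)$ time, including the evaluation of $\cost(c_t)$. The total time is $O(\Delta n^2)$. \qed

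\section{An $O(1/\delta)$-Approximation in Polylogarithmic Depth}\label{sec:par}

We first extend $M$ to the diagonal. Set $M_{uu}=1$ if $u$ has an adjacent twin, and $M_{uu}=0$ otherwise. Let $h(u,v)$ be the Hamming distance between rows $u$ and $v$ of $M$. Clearly $d\le h\le d+2$.

A vertex $u$ cannot have both an adjacent twin $w$ and a non-adjacent twin $v$. Indeed, $uw\in E$ would imply $vw\in E$, and then $vu\in E$. It follows that twins have identical rows. Therefore
\begin{equation}\label{eq:hd}
d\le h\le3d .
\end{equation}
For $y\in\mathbb R^V$, put $Q(y)=\sum_{u,v\in V}M_{uv}y_uy_v$, where the sum is over ordered pairs and includes the diagonal.

\subsection{Approximate Balls}

A \emph{scale} is a power of two in the interval $(1/(2n),32n]$. Let $\gamma=8/\delta$. We use the bit-sampling hash functions of Indyk and Motwani~\cite{IM98}.

For each scale $\rho$, repeat the following $\lceil5n^\delta\ln n\rceil$ times. Discard each column of $M$ independently with probability $n^{-\delta/\rho}$, and put vertices whose remaining rows are equal into a common bucket. Two vertices $u,v$ share a bucket in one repetition with probability $n^{-\delta h(u,v)/\rho}$. This is at least $n^{-\delta}$ if $h(u,v)\le\rho$, and at most $n^{-8}$ if $h(u,v)>\gamma\rho$.

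Let $N_\rho(u)$ be the union of all buckets of scale at most $\rho$ that contain $u$. These sets grow with $\rho$, are the same for twins, and satisfy $v\in N_\rho(u)\iff u\in N_\rho(v)$. By a union bound, with high probability, for all $u,v,\rho$,
\begin{equation}\label{eq:ball}
h(u,v)\le\rho\ \Longrightarrow\ v\in N_\rho(u)\ \Longrightarrow\ h(u,v)\le\gamma\rho .
\end{equation}

We never list the sets $N_\rho(u)$. Given one number per vertex, we can find the minimum over $N_\rho(u)$ for all $u$ at once by first taking the minimum in each bucket. We call this an \emph{aggregation}.

Following Cohen~\cite{Coh97}, give the vertices independent exponential random variables of mean $1$. The minimum over $N_\rho(u)$ is exponential with mean $1/|N_\rho(u)|$. By averaging $O(\log n)$ independent trials and rescaling, we obtain, with high probability, numbers $y_u(\rho)$ with
\begin{equation}\label{eq:size}
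\frac1{|N_\rho(u)|}\le y_u(\rho)\le\frac2{|N_\rho(u)|} .
\end{equation}
Taking prefix minima over the scales makes $y_u(\rho)$ non-increasing in $\rho$ and preserves~\eqref{eq:size}. From now on, we assume~\eqref{eq:ball} and~\eqref{eq:size}.

\subsection{Computing the Radii}

Let $K=\lceil\log_2(4n^2)\rceil$. Each vertex has a \emph{load} $\ell_u$, initially $0$. In round $k=0,\dots,K$, perform the following two steps for all $u$ in parallel.
\begin{enumerate}
\item Let $r_u$ be the smallest scale that is at least $\ell_u$, and set $y_u=y_u(r_u)$.
\item Increase $\ell_u$ by $2^{k-K}\,y_u\sum_vM_{uv}y_v$.
\end{enumerate}
Since $y_u\le2$, the loads stay below $8n$, so the required scales exist.

\begin{lemma}\label{lem:radii}
The vectors $r$ and $y$ used in round $K$ satisfy $\sum_ur_u+Q(y)=O(\OPT)$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the sum of the final loads. Round $K$ adds $Q(y)$ to the sum of the loads, and $r_u\le2\ell_u+1/n$. So it suffices to show that $\Lambda=O(\OPT)$.

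Let $A_u$ be the optimal supernode containing $u$, and let $a_u$ be the average of $\err$ over $A_u$. Put $b_u=3(\err(u)+2a_u)$, so that $\sum_ub_u=18C$. At least half of the vertices $w\in A_u$ have $\err(w)\le2a_u$. They satisfy $h(u,w)\le b_u$ by Lemma~\ref{lem:basic}(a) and~\eqref{eq:hd}. Call $u$ \emph{large} in a round if $r_u\ge b_u$, and \emph{small} otherwise. By~\eqref{eq:ball} and~\eqref{eq:size}, a large vertex has $y_u\le4y_u^*$, where $y_u^*=1/|A_u|$.

We claim that $Q(y^*)\le4\cdot\OPT$. Each superedge and each correction accounts for at most $2$ in the off-diagonal terms. The diagonal terms add up to at most the number of supernodes. That number is at most $2\cdot\OPT$, because $G$ has no isolated vertices. This proves the claim.

Now $\Lambda$ is the sum of the terms $2^{k-K}M_{uv}y_uy_v$ over all rounds $k$ and all ordered pairs $(u,v)$. The terms in which both vertices are large add up to at most $2\cdot16\cdot Q(y^*)\le128\cdot\OPT$.

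Consider the terms in which a given $u$ is the first vertex and is small. The rounds in which $u$ is small form a prefix, so these terms add up to the load of $u$ at the end of that prefix. Round $0$ adds at most $1/n$ to $\ell_u$. Since $y$ never increases, every later round adds at most twice as much as the round before it, and so at most triples $\ell_u$. A small vertex starts the round with $\ell_u\le r_u<b_u$. These terms therefore add up to at most $1/n+3b_u$.

By symmetry, the same bound holds when $u$ is the second vertex. Hence $\Lambda\le2(1+54C)+128\cdot\OPT=O(\OPT)$.
\end{proof}

\subsection{Selecting Centers}

Fix the vectors $r$ and $y$ of Lemma~\ref{lem:radii}. The next lemma is a filtering step in the style of Mettu and Plaxton~\cite{MP03}.

\begin{lemma}\label{lem:centers}
Let $f:V\to[0,2n]$ take equal values on twins, and let $\alpha_u$ be the smallest scale that is at least $\max\{r_u,y_uf_u\}$. We can compute a set $F\subseteq V$ and a map $s:V\to F$, taking equal values on twins, such that
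\[
\sum_{x\in F}f_x\le2\sum_{u\in V}\alpha_u\qquad\text{and}\qquad h(u,s(u))\le2\gamma\alpha_u\quad\text{for all }u .
\]
\end{lemma}
\begin{proof}
Call $u$ a \emph{candidate} if $\alpha_w\ge\alpha_u$ for all $w\in N_{\alpha_u}(u)$. For each scale $\rho$, choose a maximal set of candidates with $\alpha$-value $\rho$ whose sets $N_\rho(\cdot)$ are pairwise disjoint. Let $F$ be the union of the chosen sets.

For $x\in F$, \eqref{eq:size} gives
\[
f_x\le\alpha_x/y_x\le\alpha_x|N_{r_x}(x)|\le\alpha_x|N_{\alpha_x}(x)| .
\]
Charge $\alpha_x$ to each $w\in N_{\alpha_x}(x)$. A vertex $w$ is charged at most once per scale, and only at scales at most $\alpha_w$. Its total charge is at most $2\alpha_w$, which proves the first bound.

We define $s$ in order of increasing scale. If $u$ is a candidate, maximality gives some $x\in F$ with $\alpha_x=\alpha_u$ and $N_{\alpha_u}(x)\cap N_{\alpha_u}(u)\ne\emptyset$. Set $s(u)=x$, so that $h(u,s(u))\le2\gamma\alpha_u$. Otherwise some $w\in N_{\alpha_u}(u)$ has $\alpha_w\le\alpha_u/2$, and we set $s(u)=s(w)$. By induction, $h(u,s(u))\le\gamma\alpha_u+2\gamma\alpha_w\le2\gamma\alpha_u$.

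In both cases we take the eligible vertex of smallest index. Twins have the same rows, balls, radii, and weights, so they make the same choice.
\end{proof}

We apply Lemma~\ref{lem:centers} twice. The first call uses $f_u=\sum_vM_{uv}y_v$ and returns $F,s,\alpha$. It satisfies
\[
\sum_u\alpha_u\le\sum_ur_u+2Q(y)=O(\OPT).
\]
The second call uses $f'_v=\sum_{x\in F}M_{xv}$ and returns $F',s',\alpha'$. We have $\sum_vy_vf'_v=\sum_{x\in F}f_x=O(\OPT)$, so $\sum_v\alpha'_v=O(\OPT)$ as well. Putting $\beta_u=\max\{\alpha_u,\alpha'_u\}$, we get
\begin{equation}\label{eq:two}
\sum_u\beta_u=O(\OPT),\qquad\sum_{x\in F}\sum_{x'\in F'}M_{xx'}=\sum_{x'\in F'}f'_{x'}=O(\OPT).
\end{equation}

\subsection{Combining the Two Sets of Centers}

Form a bipartite multigraph on disjoint copies of $F$ and $F'$. For every $u\in V$, it has an edge $(s(u),s'(u))$ of weight $\beta_u$. Go through the scales in increasing order, and extend a matching maximally by the edges of the current weight. Let $S$ be the set of vertices $u$ whose edges are in the final matching.

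For $u\in V$, let $c(u)$ be the vertex $w\in S$ of smallest $\beta_w$ whose edge meets the edge of $u$, with ties broken by index. The map $c$ fixes $S$ and depends only on $(s(u),s'(u))$, so it is a pivot assignment.

\begin{lemma}\label{lem:parcost}
$\cost(c)=O(\gamma\cdot\OPT)$.
\end{lemma}
\begin{proof}
By construction, $\beta_{c(u)}\le\beta_u$, and $u$ and $c(u)$ have the same image under $s$ or under $s'$. Hence $d(u,c(u))\le h(u,c(u))\le4\gamma\beta_u$.

Both $s$ and $s'$ are injective on $S$. We replace first the rows and then the columns by their centers:
\begin{align*}
2e(S)\le\sum_{u,v\in S}M_{uv}
&\le\sum_{u,v\in S}M_{s(u)v}+\sum_{u\in S}h(u,s(u))\\
&\le\sum_{u,v\in S}M_{s(u)s'(v)}+\sum_{v\in S}h(v,s'(v))+\sum_{u\in S}h(u,s(u))\\
&\le\sum_{x\in F}\sum_{x'\in F'}M_{xx'}+4\gamma\sum_{u\in V}\beta_u .
\end{align*}
The second line uses the symmetry of $M$ and the injectivity of $s$. The third uses the injectivity of both maps. The lemma now follows from~\eqref{eq:two} and Lemma~\ref{lem:pivot}.
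\end{proof}

\subsection{Work and Depth}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
Lemma~\ref{lem:parcost} gives the approximation ratio. The matrix $M$ has $O(m)$ non-zero entries. Its diagonal is found by fingerprinting and sorting the closed neighborhoods. Each hashing repetition is done in the same way with $\tilde O(m)$ work, and there are $\tilde O(n^\delta)$ repetitions. An aggregation takes $\tilde O(n^{1+\delta})$ work. Computing the radii takes $O(\log n)$ sparse matrix-vector products.

The maximal sets in Lemma~\ref{lem:centers} and the maximal matchings are instances of maximal independent set. We use Luby's algorithm~\cite{Lub86}, which repeatedly selects the local minima of random priorities and ends in $O(\log n)$ rounds with high probability. For Lemma~\ref{lem:centers}, one round takes $O(1)$ aggregations, because two balls meet exactly when their centers are within two steps of the relation $N_\rho$. For the matchings, one round takes minima at the endpoints.

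There are $O(\log n)$ scales, and every operation above has polylogarithmic depth. The total work is $\tilde O(mn^\delta)$.
\end{proof}

\section{Hardness of Approximation}

\subsection{A Reduction from Vertex Cover}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Let $H$ have $k$ vertices, $f\ge1$ edges, and vertex cover number $\tau$. Fix an integer $q\ge2$, and put $t=q(k+f)$ and $s=q^2kt$. We build $G$ as follows. For every vertex $i$ of $H$, create $s$ \emph{hubs}, and attach $t$ private leaves to each hub. For every edge $ij$ of $H$, join all hubs of $i$ to all hubs of $j$.

\emph{From a cover to a summary.} For each $i$ in a minimum vertex cover, merge the hubs of $i$ into one supernode. Keep all other hubs as singletons, and group the leaves by their hub. The leaf edges at merged hubs are listed as $st\tau$ corrections. The other leaf edges need at most $sk$ superedges. Each edge of $H$ has a merged side, so it needs at most $s$ superedges. Thus
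\[
\OPT\le st\tau+s(k+f)\le(1+1/q)\,st\tau .
\]

\emph{From a summary to a cover.} Take a summary of cost $z$. Call a hub $x$ \emph{shared} if its supernode contains another hub $x'$. In that case, for every leaf $\ell$ of $x$, one of the pairs $x\ell$ and $x'\ell$ is a correction. Different leaves give different corrections, so there are at most $z/t$ shared hubs.

Let $U$ be the set of vertices of $H$ with fewer than $s/q$ unshared hubs. Then $|U|\le z/((1-1/q)st)$. If $U$ is a vertex cover, we output it. Otherwise the unshared hubs span at least $(s/q)^2=stk$ edges. They lie in distinct supernodes, so $z\ge stk$ by Lemma~\ref{lem:basic}(b). In this case we output all $k\le z/(st)$ vertices.

If $z\le\rho\cdot\OPT$, the output has size at most $\rho\frac{q+1}{q-1}\tau$. Taking $q$ to be a large constant finishes the proof.
\end{proof}

\subsection{Hierarchical Summaries}\label{sec:hier}

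In a \emph{hierarchical summary}~\cite{LKS22}, the supernodes are the nodes of a rooted forest with leaf set $V$. We identify each node with the set of leaves below it. Superedges join arbitrary supernodes and are positive or negative. A pair must be an edge of $G$ exactly when it is covered by more positive than negative superedges. The cost is the number of superedges plus the number of forest edges.

In a \emph{signed tree model}~\cite{BDSZ24}, the forest is a full binary tree. The superedges, called transversal pairs, join disjoint nodes. No two of them may \emph{cross}, where $\{A,B\}$ and $\{A',B'\}$ cross if $A\subsetneq A'$ and $B'\subsetneq B$. A pair is an edge exactly when it is covered and the lowest superedge covering it is positive.

In both models, a depth-first order of the leaves makes every supernode an interval. Let $X,Y\subseteq V$ be disjoint. A \emph{checkerboard} consists of vertices $x,x'$ that are consecutive in $X$ and $y,y'$ that are consecutive in $Y$, such that $M_{xy}=M_{x'y'}\ne M_{xy'}=M_{x'y}$.

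\begin{lemma}\label{lem:checker}
In both models, the number of checkerboards is at most $16$ times the number of superedges.
\end{lemma}
\begin{proof}
Say that a superedge $\{A,B\}$ \emph{splits} two vertices if $A$ or $B$ contains exactly one of them. A superedge splits at most four consecutive pairs of $X$ and at most four of $Y$. So it suffices to show that, for every checkerboard, some superedge splits both $x,x'$ and $y,y'$.

Suppose not. Then every superedge covers none of the $2\times2$ array $\{x,x'\}\times\{y,y'\}$, all of it, one row, or one column.

In a hierarchical summary, let $W$ be the signed number of superedges covering a pair. We get $W_{xy}+W_{x'y'}=W_{xy'}+W_{x'y}$. In a checkerboard, however, one side is at least $2$ and the other is at most $0$.

In a signed tree model, a superedge covering one row crosses any superedge covering one column. So only one of these two kinds occurs, and the array has equal columns or equal rows. Again it is not a checkerboard.
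\end{proof}

We also need a standard property of inner products (see Chor and Goldreich~\cite{CG88}).

\begin{lemma}\label{lem:color}
For $D\ge2$, one can construct in time polynomial in $D$ a set $I$ with $|I|\le16D^8$ and a map $\chi:I\times I\to[D]^2$ with the following property. If $A,B\subseteq I$ both have size at least $|I|/D$, then $\chi(A\times B)=[D]^2$.
\end{lemma}
\begin{proof}
Take a prime $p\in[D^2,2D^2]$ and $I=\mathbb F_p^4$. Let $\chi(a,b)$ be the image of $\langle a,b\rangle$ under a fixed surjection $\mathbb F_p\to[D]^2$. Let $\omega$ be a primitive $p$-th root of unity. For $t\ne0$, the matrix $(\omega^{t\langle a,b\rangle})_{a,b}$ is $p^2$ times a unitary matrix. Hence the number of pairs in $A\times B$ with inner product $z$ is
\[
\frac1p\sum_{t\in\mathbb F_p}\omega^{-tz}\sum_{a\in A,\,b\in B}\omega^{t\langle a,b\rangle}\ \ge\ \frac{|A||B|}p-\frac{p-1}p\,p^2\sqrt{|A||B|} .
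\]
This is positive because $|A|,|B|\ge p^3$.
\end{proof}

We reduce from the following promise problem.

\begin{theorem}[Austrin, Guruswami, and H\aa stad~\cite{AGH17}]\label{thm:agh}
Fix $g\ge1$. Given a CNF formula with $2g+1$ literals per clause, it is NP-hard to distinguish the case that some assignment satisfies at least $g$ literals in every clause from the case that the formula is unsatisfiable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
Take a formula as in Theorem~\ref{thm:agh} with $\mu$ clauses. For a constant $\kappa$, put $L=\lceil\kappa\log_2\mu\rceil$ and $D=(2g+1)L$. Take $I$ and $\chi$ from Lemma~\ref{lem:color}.

\emph{Construction.} For each clause $j\in[\mu]$, divide the bit positions $[D]$ into $2g+1$ groups of size $L$, one for each literal. Let $\lambda_j(i)$ be the literal of position $i$. For each $j\in[\mu]$ and $a\in I$, create a copy $X_{j,a}$ of the cube $\{0,1\}^D$. These are the $n=\mu|I|2^D$ vertices.

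Let $j<j'$ and $a,b\in I$, and write $\chi(a,b)=(i,i')$. If $\lambda_j(i)$ and $\lambda_{j'}(i')$ are complementary, we \emph{link} the two cubes by joining $x\in X_{j,a}$ and $y\in X_{j',b}$ whenever $x_i\ne y_{i'}$. There are no other edges.

\emph{Completeness.} Fix an assignment with at least $g$ true literals in every clause. On each cube, use the binary trie that reads the positions of false literals first. All of these bits are constant on each node at depth $(g+1)L$.

In every link, one of the two literals is false. The edges of the link are therefore a disjoint union of at most $2^{(g+1)L}\cdot2^D$ products of a trie node and a single vertex. We use one positive superedge for each product. The products are disjoint, so the superedges do not cross. After joining the tries into one full binary tree, we have a valid representation in both models. Its cost is at most
\[
2n+(\mu|I|)^2\,2^{D+(g+1)L}\le3(\mu|I|)^2\,2^{D+(g+1)L}.
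\]

\emph{Soundness.} Suppose that the formula is unsatisfiable. Take any representation and its depth-first order. Consecutive vertices of a cube differ in some bit. So every cube has a \emph{fast} position, whose bit changes at least $(2^D-1)/D$ times along the order. For each clause $j$, some position $i_j$ is fast in at least $|I|/D$ of the cubes $X_{j,a}$.

The literals $\lambda_j(i_j)$ cannot all be true at once, since that would satisfy the formula. Hence two of them are complementary, say for clauses $j<j'$. By Lemma~\ref{lem:color}, there are $a,b\in I$ such that $i_j$ is fast in $X_{j,a}$, $i_{j'}$ is fast in $X_{j',b}$, and $\chi(a,b)=(i_j,i_{j'})$.

These two cubes are linked through their fast positions. Each change of the first bit, together with each change of the second, forms a checkerboard. By Lemma~\ref{lem:checker}, the number of superedges is at least $(2^D-1)^2/(16D^2)$.

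\emph{The gap.} The ratio between the two bounds is at least $2^{gL}/(192D^2\mu^2|I|^2)$. Both $D$ and $|I|$ are polylogarithmic in $\mu$. So for large $\mu$, the ratio is at least $\mu^{\kappa g-3}$, while $n\le\mu^{\kappa(2g+1)+2}$. Choosing the constants $g$ and $\kappa$ large enough makes the ratio exceed $n^{1/2-\epsilon}$.
\end{proof}

\end{document}
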